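\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rre}{\mathop{\rm Re}}
\newcommand{\iim}{\mathop{\rm Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title*{Resonances, Nonintegrability, and NonGibbsean States:
what interacting disordered lattice waves conserve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstract{Linear waves in a disordered chain are Anderson localized, and each
normal mode carries its own conservation law. Nonlinear waves conserve norm and
energy. The Gibbs distributions built from these two quantities end at an
infinite temperature line, beyond which lies a nonGibbsean regime. Whether
further, dressed conservation laws survive matters both for this regime and for
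the classical limit of many body localization. We prove that no analytic ones
do. For the disordered discrete nonlinear Schr\"odinger chain, at any disorder
and nonlinearity and for almost every potential, each analytic extensive
conserved quantity is a linear combination of norm and energy. This holds in
arbitrarily small neighborhoods of the vacuum, and no decay rate is imposed on
the tails of the quantity. For smooth quantities it holds to all orders in the
amplitude. In particular no Anderson mode action has a smooth extensive
continuation. We deduce that the nonGibbsean regime admits no stationary Gibbs
state for any analytic, gauge invariant, exponentially decaying interaction of
polynomial growth. The proof couples the modes of a wave packet to a distant
resonant breather.}

\section{Introduction}
\label{sec1}

The subject of this chapter is the set of conservation laws of a nonlinear
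disordered chain whose linear waves are all Anderson localized \cite{And}.
Two questions from the survey by Flach \cite{Flach} lead to this problem.

The first one is thermodynamic. The discrete nonlinear Schr\"odinger chain
conserves a norm $\cA$ and an energy $\cH$. In the plane of their scaled
densities $x$ and $y$, the weights ${\rm e}^{-\beta(\cH+\mu\cA)}$ reach only up
to the parabola $y=x^2$ \cite{RCKG,JR}, and disorder does not move this line
\cite{Basko14,Flach}. Above it the excess energy condenses in the
microcanonical ensemble \cite{GILM}, and for a stochastic dynamics the
resulting slow relaxation was recently proved \cite{AS}. These works take norm
and energy to be the only relevant conserved quantities. A further one would
generate a generalized Gibbs ensemble, which might cross the parabola. The
linear chain has infinitely many, and its negative temperature states are
normalizable. Could they be dressed so as to survive the nonlinearity?

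The second question concerns many body localization (MBL) \cite{BAA}. Its
hallmark is a set of quasilocal integrals of motion which continue the
occupation numbers of the single particle modes \cite{LIOM}. This structure is
expected to disappear in the classical limit \cite{OPH,Flach}. The rigorous
results for classical chains mostly point in the opposite direction. They
establish approximate conservation laws over very long times \cite{long,DHP},
or the existence of localized tori \cite{BW}. Exact conservation laws have been
classified for lattice equations \cite{Yam} and excluded for many quantum
chains \cite{Shi}, but these methods treat densities of finite range. They
start from the terms of largest support. A dressed Anderson mode has no such
terms, since its tails decay only on the scale of the localization length. We
know of no earlier exclusion result for this chain which allows for such tails.

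We will answer both questions for analytic quantities, at every disorder
strength. As in Poincar\'e's theorem \cite{Poi}, the obstruction is a
resonance. However, we have one fixed disorder realization and no generic
perturbation at our disposal. The resonant partner will be a small breather
with frequency inside the linear spectrum, of the kind studied by Albanese and
Fr\"ohlich and by Kopidakis and Aubry \cite{AF}. It is placed very far from the
wave packet. The tunneling between the two is exponentially weak, but in one
dimension it cannot vanish. This forces every conserved quantity to assign the
same ``chemical potential'' to both partners, and only norm and energy are
compatible with that rule.

We first introduce the model and state the main theorem, and then derive its
consequence for the nonGibbsean regime. Three sections follow which contain the
proof. We close with the implications for MBL and with what remains open.

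\section{The model}
\label{sec2}

We consider the infinite chain
\begin{equation}
i\dot\psi=H\psi+\nu|\psi|^2\psi\;,\qquad
(H\psi)_l=\epsilon_l\psi_l-\psi_{l+1}-\psi_{l-1}\;,
\label{eom}
\end{equation}
with $\nu>0$. The $\epsilon_l$ are independent and uniform in $[-W/2,W/2]$ with
$W>0$, and $\Omega$ denotes the space of these potentials. We write
$\la f,g\ra=\sum_l f_l^*g_l$, use $f_l$ and $f(l)$ interchangeably, and denote
by $\delta_R$ the unit vector at site $R$. Norm and energy are
\[
\cA=\|\psi\|^2=\la\psi,\psi\ra\;,\qquad
\cH=\la\psi,H\psi\ra+\frac{\nu}{2}\sum_l|\psi_l|^4\;.
\]

Let $Q$ be a real $C^\infty$ function on a ball $\|\psi\|<r$ in $\ell^2(\ZZ)$,
with $Q(0)=0$ and with each derivative bounded on the ball. We call $Q$
{\sl extensive} if distant wave packets contribute additively:
\begin{equation}
Q(\psi+\chi_j)-Q(\psi)-Q(\chi_j)\to0\qquad(j\to\infty)
\label{add}
\end{equation}
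whenever $\|\psi\|,\|\chi_j\|<r/2$ and $\chi_j(l)\to0$ at every site. This is
the splitting property familiar from the Brezis-Lieb lemma \cite{BL}. No rate
of convergence is required, and $Q$ may depend on the disorder in any way.
Norm and energy are extensive. So are all functions concentrated near one
place, in the sense that $Q(\psi+\chi_j)\to Q(\psi)$. The function $\cA^2$ is
not.

With $X=\partial Q/\partial\psi^*$ we have $DQ(\psi)h=2\rre\la X(\psi),h\ra$,
and $Q$ is conserved if and only if
\begin{equation}
\iim\la X(\psi),H\psi+\nu|\psi|^2\psi\ra=0\qquad\mbox{for all }\|\psi\|<r\;.
\label{cons}
\end{equation}

\begin{theorem}
\label{thm1}
For every $W>0$ and almost every potential the following holds for all $\nu>0$
and $r>0$. If $Q$ is extensive and conserved, there are constants $c_1,c_2$
such that
\[
Q=c_1\cA+c_2\cH+O(\|\psi\|^d)\qquad\mbox{for every }d\;.
\]
If $Q$ is real analytic, then $Q=c_1\cA+c_2\cH$.
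\end{theorem}

For $\nu=0$, by contrast, every linear combination of the mode actions with
bounded coefficients is extensive and conserved.

\section{Generalized Gibbs states and the nonGibbsean regime}
\label{sec3}

An {\sl interaction} is a family of real functions $\Phi_A$ of the amplitudes
in the finite intervals $A\subset\ZZ$. We assume $\Phi_A(0)=0$ and invariance
under the gauge transformations $\psi\to{\rm e}^{i\vartheta}\psi$. As functions
of the real coordinates $\rre\psi_l,\iim\psi_l$, the $\Phi_A$ shall extend
holomorphically to a strip of fixed width, where
\begin{equation}
|\Phi_A|\le C{\rm e}^{-c|A|}\Big(1+\max_{l\in A}|\psi_l|\Big)^p
\label{int}
\end{equation}
for some $C,c,p>0$. Translation invariance is not assumed.

A {\sl Gibbs state} for $\Phi$ is a probability measure with
$\sup_l\EE|\psi_l|^q<\infty$ for all $q$, whose conditional density in any
finite $\Lambda$ is proportional to
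$\exp(-\sum_{A\cap\Lambda\ne\emptyset}\Phi_A)$. Let $z_a$ be the real
coordinates, $\dot z_a=V_a$ the equations (\ref{eom}), and
$\cL=\sum_aV_a\partial_a$. The state is {\sl stationary} if $\EE\,\cL f=0$ for
all smooth compactly supported functions $f$ of finitely many sites. Its scaled
densities $(x,y)$ are the limit points of
$\nu|\Lambda|^{-1}(\EE\cA_\Lambda,\EE\cH_\Lambda)$ for $\Lambda=[-N,N]$,
$N\to\infty$. Here $\cH_\Lambda$ includes the two boundary bonds.

\begin{theorem}
\label{thm2}
For almost every potential, every stationary Gibbs state of any interaction is
a grand canonical state with $\beta\ge0$, and its densities satisfy $y\le x^2$.
\end{theorem}

The regime $y>x^2$ is thus closed to all these generalized ensembles, and not
only to the two parameter family considered in \cite{RCKG,JR,Flach}. The route
from stationarity via conservation laws to the canonical form goes back to
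Gurevich and Suhov, and to Kozlov \cite{GS}.

\begin{proof}
Put $Q=\sum_A\Phi_A$. By gauge invariance $\Phi_A$ has no linear term, so on
bounded sets Cauchy estimates give
$|\Phi_A|\le C{\rm e}^{-c|A|}\max_A|\psi_l|^2$. Hence $Q$ is analytic on
$\ell^2$, with derivatives bounded on balls. In the same way the left side of
(\ref{add}) is at most
$C\sum_{l,l'}{\rm e}^{-c'|l-l'|}|\psi_l||\chi_j(l')|\to0$. So $Q$ is extensive.

We show that $Q$ is conserved. The series $Q_a=\sum_A\partial_a\Phi_A$ converges
on all configurations of polynomial growth, and almost every configuration is
of this kind. Stationarity and the form of the conditional densities give
\[
\EE\,\cL g=0\;,\qquad \EE\,\partial_ag=\EE\,gQ_a\;.
\]
By truncation and the moment bounds, both identities extend to the test
functions $g$ used next. Apply the first to $\partial_af-fQ_a$ and the second
to $\cL f$, and subtract:
\[
\EE\Big[\sum_b(\partial_aV_b)\partial_bf+f\,\cL Q_a\Big]=0\;.
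\]
One more integration by parts and $\sum_b\partial_bV_b=0$ yield
\[
\EE\,fY_a=0\;,\qquad Y_a=\cL Q_a+\sum_b(\partial_aV_b)Q_b\;.
\]
Thus $Y_a=0$ almost surely. The conditional densities are positive, and $Y_a$
is continuous in any finite set of coordinates. Therefore, for almost every
configuration, $Y_a$ still vanishes after any change inside a finite $\Lambda$.
Insert a finitely supported $\psi$ and let $\Lambda\uparrow\ZZ$. By (\ref{int})
we get $Y_a(\psi)=0$. On $\ell^2$ we have $Y_a=\partial_a(\cL Q)$, so $\cL Q$
is constant, and it vanishes at $\psi=0$.

Theorem \ref{thm1} now gives $Q=c_1\cA+\beta\cH$. By (\ref{int}) the resulting
formula for $Q_a$ extends to configurations of polynomial growth, so the
conditional densities are grand canonical. They are normalizable only if
$\beta>0$, or if $\beta=0$ and $c_1>0$. In the second case the state is a
Gaussian product measure and $y=x^2$.

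For $\beta>0$ compare with independent complex Gaussians on $\Lambda$ of
variance $a=\EE\cA_\Lambda/|\Lambda|$. Their mean energy is
$\nu a^2|\Lambda|+a\sum_\Lambda\epsilon_l$ for any boundary values. They have
the same mean norm as our state, and their entropy is at least its mean
conditional entropy. The conditional Gibbs density minimizes the free energy,
so $\EE\cH_\Lambda\le\nu a^2|\Lambda|+a\sum_\Lambda\epsilon_l$. The law of
large numbers gives $y\le x^2$. \qed
\end{proof}

\section{Anderson localization and resonant sites}
\label{sec4}

Almost surely the eigenvalues $\lambda_j$ of $H$ are simple and dense in
$\Sigma=[-2-W/2,2+W/2]$. The real normalized eigenvectors $\phi_j$ decay
exponentially and form a basis \cite{KS}. Their overlaps obey
\begin{equation}
A_{ij}=\sum_l\phi_i(l)^2\phi_j(l)^2>0\;,\qquad\sum_jA_{ij}=1\;.
\label{overlap}
\end{equation}
Indeed, an eigenvector has no two consecutive zeros. So $A_{ij}=0$ would force
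$\phi_j$ to vanish on every second site, and then
$\epsilon_l=\lambda_j=\epsilon_{l+2}$ for some $l$. This has probability zero.

We will need Green functions at energies which are combinations of eigenvalues.
These energies depend on the disorder, and the next lemma removes that
dependence. The idea of controlling several eigenvalues through their gradients
$\phi_j(l)^2$ appears in \cite{Klopp}.

\begin{lemma}
\label{lem1}
Let $\mathcal N\subset\Omega\times\RR^m$ be a Borel set of measure zero. For
almost every $\epsilon$, and every tuple $\lambda$ of $m$ distinct eigenvalues
of $H$, there is an $\epsilon'\in\Omega$ which differs from $\epsilon$ on
finitely many sites and satisfies $(\epsilon',\lambda)\notin\mathcal N$.
\end{lemma}

\begin{proof}
We first show that the sequences $\phi_j^2$ are almost surely linearly
independent. Let $y_1,\dots,y_m$ be nonzero real solutions of $Hy_i=E_iy_i$
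with distinct $E_i$, and let all $c_i\neq0$. The quantity
$P_n=\sum_ic_iy_i(n+1)^2$ is a polynomial in $\epsilon_1,\dots,\epsilon_n$ and
in the $4m$ parameters $E_i,c_i,y_i(0),y_i(1)$.

For fixed parameters the $P_n$ do not all vanish identically. To see this, set
all $\epsilon_l$ equal to a large number $v$. Except for finitely many $v$,
each $y_i$ grows exponentially, and the growth rates are distinct. The
coefficients of the $P_n$ generate an ideal of polynomials in the parameters.
By Hilbert's basis theorem it is generated by those with $n\le n_0(m)$. So one
of $P_1,\dots,P_{n_0}$ is always a nonzero polynomial in the potential.

The argument can be restarted after each block of $n_0$ sites. For fixed
parameters, the potentials on $L$ blocks with all $P_n=0$ therefore form a
semialgebraic set of dimension at most $L(n_0-1)$. The union over the
parameters has dimension at most $L(n_0-1)+4m$ \cite{BCR}. For $L>4m$ it has
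measure zero, which proves the independence.

Every tuple of eigenvectors thus has sites $l_1,\dots,l_m$ with
$\det\phi_i(l_j)^2\ne0$. Fix such sites, call the potential values there $\xi$,
and freeze all other values. By Fubini's theorem, the set $\mathcal N'$ of
$\lambda$ which lie in $\mathcal N$ for every $\xi$ is almost surely null.
Consider the compact set of triples $(\xi,\lambda,\phi)$ of potentials,
eigenvalues and normalized eigenvectors with
$|\phi_i(l)|\le C{\rm e}^{-|l|/C}$ and $|\det\phi_i(l_j)^2|\ge1/C$. Any two of
its points satisfy
\[
(\lambda_i-\lambda_i')\la\phi_i,\phi_i'\ra
=\sum_j(\xi_j-\xi_j')\,\phi_i(l_j)\phi_i'(l_j)\;.
\]
So on a neighborhood of each point $\xi$ is a Lipschitz function of $\lambda$.
The $\xi$ which occur with $\lambda\in\mathcal N'$ then form a null set. A
countable union over $C$ and over the sites completes the proof. \qed
\end{proof}

In particular the eigenvalues are almost surely rationally independent, and
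they lie in the interior of $\Sigma$.

Let $G^R(E)$ be the Green function of the chain with site $R$ removed, extended
by zero to that site. There are $\sigma\in(0,1)$ and $C,\gamma>0$ such that
\begin{equation}
\EE\,|G^R(l,l';E)|^\sigma\le C{\rm e}^{-2\sigma\gamma|l-l'|}
\qquad\mbox{for all }E\in\RR\;.
\label{FM}
\end{equation}
For finite intervals this is Minami's estimate, in the form of Theorem 4.1 of
\cite{HSS}. It passes to the two half lines by Fatou's lemma, since at fixed
$E$ the finite volume Green functions converge almost surely \cite{BoLa}. By
Markov's inequality the bound
\begin{equation}
|G^R(l,l';E)|\le M(1+|l-R|)^{2/\sigma}{\rm e}^{-\gamma|l-l'|}
\qquad\mbox{for all }l,l'
\label{M}
\end{equation}
fails with probability at most $CM^{-\sigma}$, uniformly in $E$. Define
\[
f=\delta_R+G^R(\delta_{R+1}+\delta_{R-1})\;,\qquad
\Delta(E)=E+g_++g_--\epsilon_R\;,
\]
where $g_\pm=G^R(R\pm1,R\pm1;E)$. Then $f(R)=1$ and
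\begin{equation}
(H-E)f=-\Delta\,\delta_R\;,\qquad (H-E)^{-1}=G^R-ff^T/\Delta\;.
\label{schur}
\end{equation}
Under (\ref{M}) we have $|f(l)|\le CM{\rm e}^{-\gamma|l-R|}$. The number
$\Delta$ is the detuning of site $R$ from the energy $E$.

We call $R$ an {\sl $(M,\eta)$-resonant site} for $(E;E_1,\dots,E_p)$ if
(\ref{M}) holds at all these energies, and if
\[
\eta\le\Delta(E)\le4\eta\;,\qquad|\Delta(E_i)|\ge1/M\quad(1\le i\le p)\;.
\]
The list $E_1,\dots,E_p$ may be empty.

\begin{lemma}
\label{lem2}
Let $\Sigma'$ be a compact interval in the interior of $\Sigma$.

(a) Let $E\in\Sigma'$ and all $E_i\ne E$. There is an $M$ such that, for each
small $\eta$, almost surely infinitely many $R>0$ are $(M,\eta)$-resonant for
$(E;E_1,\dots,E_p)$.

(b) There are $M$ and $C_0$, depending only on $\Sigma'$ and $W$, with this
property. If $E,E'\in\Sigma'$ are distinct and $\eta=C_0|E-E'|$ is small, then
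almost surely infinitely many $R>0$ are $(M,\eta)$-resonant both for $E$ and
for $E'$. At these sites the two profiles obey $\|f-f'\|\le C_0\eta$.
\end{lemma}

\begin{proof}
By ergodicity it suffices to obtain a positive probability at $R=0$. Write
$\Delta(E)=a(E)-\epsilon_0$. Both $a(E)$ and $G^0$ are independent of
$\epsilon_0$. Moreover $g_+=g_1$, where $g_l=1/(\epsilon_l-E-g_{l+1})$.

The probability of $|a(E)|<W/4$ is bounded below, uniformly on $\Sigma'$. To
see this, take $\epsilon_1=\dots=\epsilon_n=E+2\cos\vartheta$. This is possible
for an interval of $\vartheta\in(0,\pi)$ whose length is bounded below. The
recursion is then conjugate to a rotation by $2\vartheta$. For a large fixed
$n$, varying $\vartheta$ makes $g_1$ take every value, whatever
$g_{n+1}\in\RR\cup\{\infty\}$ is. Hence the conditional probability of
$|a(E)|<W/4$, given $g_-$ and $g_{n+1}$, is positive. It is lower
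semicontinuous in $(E,g_-,g_{n+1})$. By (\ref{FM}), $g_-$ lies in a fixed
compact set with probability at least $1/2$. Compactness gives the claim.

Next, $a(E)\ne a(E')$ almost surely if $E\ne E'$. Indeed, as a function of
$\epsilon_1$ the difference is a nonconstant rational function, unless
$E+g_2(E)=E'+g_2(E')$. The difference of these last two expressions is rational
in $\epsilon_2$ and tends to $E-E'\ne0$ at infinity. So it vanishes with
probability zero.

For (a), choose $M$ so large that with positive probability (\ref{M}) holds at
all the energies, $|a(E)|<W/4$, and $|a(E)-a(E_i)|\ge2/M$. Then require
$a(E)-\epsilon_0\in[2\eta,3\eta]$, which has conditional probability $\eta/W$.

For (b), the uniform bounds give an $M$ such that with positive probability
$|a(E)|<W/4$ and (\ref{M}) holds at both energies. From (\ref{schur}),
\[
\Delta(E)-\Delta(E')=(E-E')\la f,f'\ra\;,\qquad f-f'=(E-E')\,G^0(E)f'\;.
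\]
For large $C_0$ the same condition on $\epsilon_0$ completes the proof. \qed
\end{proof}

Now pick distinct eigenvalues $\lambda_0,\dots,\lambda_m$ and an order $n$.
For $k\in\ZZ^m$ put $|k|=\sum|k_i|$ and
\[
E_k(\omega)=\omega_0+\sum_{i=1}^mk_i(\omega_i-\omega_0)\;,\qquad
E_k=E_k(\lambda)\;.
\]
By rational independence, $E_k$ is an eigenvalue only for $k=0$ and for the
unit vectors $k=e_i$. Apply Lemma \ref{lem1} to the exceptional sets of Lemma
\ref{lem2}(a), with dyadic $\eta$. We obtain an operator $H'$ which differs
from $H$ on finitely many sites, and an $M$. For arbitrarily small $\eta$, this
$H'$ has infinitely many $(M,\eta)$-resonant sites for
$(\lambda_0;E_k,\,0<|k|\le n+1)$. Likewise, Lemma \ref{lem2}(b) holds for a
finite modification of $H$ at any pair of close eigenvalues in $\Sigma'$. Only
countably many null sets are involved, and we fix a potential outside all of
them.

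Call a kernel {\sl tame at $R$} if it is bounded by
$C(1+|l-R|)^N{\rm e}^{-c|l-l'|}$. A tame kernel preserves exponential decay
away from $R$, possibly with a smaller rate. It also preserves decay faster
than all powers. Using (\ref{schur}) at one fixed resonant site, we see that
$H'-E_k$ has an inverse $G'$ which is tame at $0$. The equation $(H-E_k)z=g$ is
equivalent to $z=G'g-G'(H-H')z$, which is a finite linear system. The Fredholm
alternative gives kernels $\Gamma_k$ with
\begin{equation}
(H-E_k)\Gamma_k=1-\Pi_k\;,\qquad\Pi_k\Gamma_k=0\;.
\label{Gamma}
\end{equation}
Here $\Pi_0$ and $\Pi_{e_i}$ project on $\phi_0$ and $\phi_i$, and all other
$\Pi_k$ vanish. Each $\Gamma_k$ is $G'$ plus a finite sum of products of
exponentially decaying sequences, so it is tame at $0$.

\section{Wave packet + distant breather}
\label{sec5}

Rescaling $\psi$ we set $\nu=1$. We keep the modes $0,\dots,m$, the order $n$,
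the operator $H'$ and a small $\eta$ fixed. The site $R$ tends to infinity
through the resonant sites of $H'$, and no constant depends on $R$. The
quantities $G^R,f,\Delta$ now refer to $H'$ at the energy $\lambda_0$.

We start with the breather.

\begin{lemma}
\label{lem3}
For $\eta\le\eta_0(M)$ there is a real solution of $(H'-\lambda_0+b^2)b=0$ with
\[
b(R)=t\asymp\sqrt\eta\;,\qquad |b(l)|\le Ct{\rm e}^{-\gamma|l-R|/2}\;,\qquad
b=tf+O(t^3)\;.
\]
The following operators have inverses which are tame at $R$: the operator
$L_+=H'-\lambda_0+3b^2$, the operator $L_-=H'-\lambda_0+b^2$ with site $R$
removed, and the operator which maps $(z_k)_{0<|k|\le n+1}$ to
$(H'-E_k+2b^2)z_k+b^2z_{-k}^*$. Moreover
\begin{equation}
\dot b:=L_+^{-1}b=\kappa f/t+O(t)\;,\qquad\kappa\asymp1\;.
\label{bdot}
\end{equation}
The constants in the displayed formulas depend only on $M$, and the remainders
are measured in $\ell^2$.
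\end{lemma}

\begin{proof}
By (\ref{M}), the equation $b=tf-G^R(b^3)$ is a contraction for small $t$ in
the norm $\sup_l{\rm e}^{\gamma|l-R|/2}|b(l)|$. Its solution satisfies the
breather equation off $R$. The equation at $R$ reads
\[
\Delta=\la f,b^3\ra/t=t^2S_4+O(t^4)\;,\qquad S_4=\sum_lf(l)^4\asymp1\;.
\]
It has a solution $t\asymp\sqrt\eta$.

Let $G$ be $G^R$ or one of the $(H'-E_k)^{-1}$ with $k\ne0$. By (\ref{M}) and
(\ref{schur}) it is tame with constants depending only on $M$. So $bGb$ has
norm $O(\eta)$ on $\ell^\infty$, and the Neumann series in the $b^2$ terms
converge. The corrections to $G$ are bounded by
$C{\rm e}^{-c|l-R|-c|l'-R|}$. This settles the last two operators, and also
$L_+$ with site $R$ removed, whose inverse we call $G_+$.

The profile $f_+=f-3G_+(b^2f)=f+O(t^2)$ satisfies $L_+f_+=\Delta_+\delta_R$
with
\[
\Delta_+=-\Delta+3\la f,b^2f_+\ra=2t^2S_4+O(t^4)\;.
\]
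Hence $L_+^{-1}=G_++f_+f_+^T/\Delta_+$, and (\ref{bdot}) holds with
$\kappa=\|f\|^2/(2S_4)$. \qed
\end{proof}

Inverting $L_+$ order by order, we get a real series
$b(\tau)=b+\tau\dot b+\dots$ which solves the breather equation at frequency
$\lambda_0+\tau$. Its coefficients decay exponentially away from $R$. All our
series are truncated at a finite order, so their convergence is never needed.

We turn to the wave packet. For a function
$u(\theta)=\sum_ku_k{\rm e}^{-ik\cdot\theta}$ on the $m$-torus and frequencies
$\omega_0,\dots,\omega_m$, define
\begin{equation}
r_k=(H-E_k(\omega))u_k+(|u|^2u)_k\;.
\label{res}
\end{equation}
If all $r_k$ vanish, $u$ describes a quasiperiodic solution of (\ref{eom}).
Fix $\alpha_0,\dots,\alpha_m>0$ and put $I_i=\alpha_i^2$. There is a Lindstedt
series in the amplitude $s$,
\begin{eqnarray}
&&U=s\Big(i\alpha_0\phi_0+\sum_{i\ge1}\alpha_i\phi_i{\rm e}^{-i\theta_i}\Big)
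+O(s^3)\;,\qquad\omega_i(s)=\lambda_i+s^2B_i(I)+O(s^4)\;,\nonumber\\
&&B_i(I)=A_{ii}I_i+2\sum_{j\ne i}A_{ij}I_j\;,
\label{lind}
\end{eqnarray}
which solves $r_k=0$ through order $s^{n+1}$. To construct it, omit at first
the factor $i$ and seek real coefficients. At each order solve by
(\ref{Gamma}), and let the frequency corrections absorb the components
$\Pi_k$. Then multiply by $i$ and shift every $\theta_i$ by $\pi/2$. The
coefficients decay exponentially away from $0$. Also $U_k=O(s^{|k|})$, the
harmonic $U_0$ is imaginary, and $\la\phi_0,U_0\ra=is\alpha_0$. Thus mode $0$
is a quarter period out of phase with the real breather, which lets a current
flow between them.

Let $Q$ be extensive, conserved and gauge invariant, and take $\eta$ so small
that $\|b\|<r/4$. Write $X_k(u)$ for the harmonics of $X(u(\theta))$. The
chemical potentials which $Q$ assigns to mode $0$ and to the breather are
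\begin{equation}
\mu_Q(s)=\frac{\iim\la\phi_0,X_0(U)\ra}{s\alpha_0}\;,\qquad
F_R(\tau)=\frac{\rre\la\delta_R,X(b(\tau))\ra}{\la\delta_R,b(\tau)\ra}\;.
\label{chem}
\end{equation}
For $Q=\cA$ both equal $1$. The Taylor coefficients of $F_R$ are bounded
uniformly in $R$, and they do not depend on $\alpha$.

\begin{proposition}
\label{prop}
As $R\to\infty$, the Taylor coefficients of order less than $n$ of
\begin{equation}
\mu_Q(s)-F_R\big(\omega_0(s)-\lambda_0\big)
\label{zeroth}
\end{equation}
tend to zero. For real $h$ decaying exponentially away from $R$, uniformly in
$R$, so do those of
\begin{equation}
\la h,\rre X(b(\tau))\ra-F_R(\tau)\la h,b(\tau)\ra\;.
\label{parallel}
\end{equation}
\end{proposition}

\begin{proof}
{\sl Step 1: a steady state with source and sink.} We look for
\[
u_0=v+isw\;,\qquad u_k=sv_k\quad(0<|k|\le n+1)\;,
\]
with real $v,w$ and with $v_k=O(s^{|k|-1})$. We also look for real
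$\omega_i,p,q,\rho_i$. All unknowns are polynomials in $s$. The equations are
\begin{equation}
\rre r_0=p\phi_0\;,\qquad s^{-1}\iim r_0=q\delta_R\;,\qquad
s^{-1}r_k=\begin{cases}i\rho_i\phi_i&k=e_i\;,\\0&\mbox{other }k\ne0\;,\end{cases}
\label{sys}
\end{equation}
modulo $s^{n+1}$. Their left sides are polynomials in the unknowns and in $s$.
The harmonics $|k|>n+1$ do not contribute at this order.

Let $\cS$ be the class of sequences bounded by
$C_N(1+\min(|l|,|l-R|))^{-N}$ for every $N$. We start from
\[
u^0=U+b(\omega_0(s)-\lambda_0)\;,\qquad\omega=\omega(s)\;,\qquad p=q=\rho_i=0\;.
\]
The error in (\ref{sys}) consists of $(H-H')b$ and of products containing both
$U$ and $b$. Its coefficients lie in ${\rm e}^{-cR}\cS$.

Linearize (\ref{sys}) at this starting point and at $s=0$, and drop the
exponentially small products $b\phi_i$. The increments, marked by hats, obey
\begin{eqnarray*}
(H-\lambda_0+b^2)\hat w-\hat\omega_0\alpha_0\phi_0-\hat q\,\delta_R&=&g_w\;,\\
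(H-\lambda_0+3b^2)\hat v-\hat p\,\phi_0&=&g_v+\hat\omega_0b\;,\\
(H-E_k+2b^2)\hat v_k+b^2\hat v_{-k}^*
-\delta_{k,e_i}(\hat\omega_i\alpha_i+i\hat\rho_i)\phi_i&=&g_k\;.
\end{eqnarray*}
We solve these equations approximately, in the order written. Split each right
side into its parts on $l\le R/2$ and on $l>R/2$.

For the left part, drop $b^2$ and apply $\Gamma_k$. The components $\Pi_k$ are
absorbed by $\hat\omega_0$, $\hat p$ and $\hat\omega_i\alpha_i+i\hat\rho_i$.
For the right part, replace $H$ by $H'$ and apply the inverses of Lemma
\ref{lem3}. In the first equation $\hat q$ absorbs the remainder at site $R$.

By tameness this defines a map on $\cS$. The solution for the left part is
exponentially small on $l\ge3R/4$, while $b^2$ is exponentially small
elsewhere. The solution for the right part is exponentially small on the finite
support of $H-H'$. So the map is a right inverse up to an error which sends
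$\cS$ to ${\rm e}^{-cR}\cS$. It mixes $k$ only with $-k$, and thus preserves
the condition $v_k=O(s^{|k|-1})$.

Now correct the unknowns repeatedly, by applying this map to minus the current
error. All corrections are $O({\rm e}^{-cR})$. Each new error is obtained from
the old one by terms carrying a factor $s$ or a factor ${\rm e}^{-cR}$, with
one fixed $c>0$. Hence, for any given $L$, finitely many steps produce a
solution of (\ref{sys}) up to errors in ${\rm e}^{-LR}\cS$. It differs from the
starting point by $O({\rm e}^{-cR})$. Below, $\approx$ means that the
coefficients through $s^n$ agree up to $O({\rm e}^{-LR})$.

{\sl Step 2: balance equations.} For any $u$ and real $\omega$ the residuals
(\ref{res}) obey
\begin{equation}
\sum_kk_i\iim\la u_k,r_k\ra=0\;,\quad\sum_k\iim\la u_k,r_k\ra=0\;,\quad
\sum_k\iim\la X_k(u),r_k\ra=0\;.
\label{balance}
\end{equation}
The first identity holds because $\partial_{\theta_i}\sum_l|u(l)|^4$ has zero
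mean. For the third, average (\ref{cons}) over $\theta$. The additional terms
with $E_k(\omega)$ vanish by gauge invariance, and because
$\partial_{\theta_i}Q(u)$ has zero mean. The second identity is the case
$Q=\cA$.

Insert (\ref{sys}). The first identity, divided by $s^2$, gives
$\rho_i\approx0$. The second, divided by $s$, says that the source and the sink
carry the same current:
\[
J:=p\la\phi_0,w\ra\approx q\,v(R)\;.
\]
The series $\la\phi_0,w\ra$ and $v(R)$ have bounded inverses, since their
constant terms are close to $\alpha_0$ and $t$. The third identity becomes
\begin{equation}
J\left[\frac{\iim\la\phi_0,X_0(u)\ra}{\la\phi_0,w\ra}
-s\,\frac{\rre\la\delta_R,X_0(u)\ra}{v(R)}\right]\approx0\;.
\label{JQ}
\end{equation}

{\sl Step 3: the current does not vanish.} Set $s=0$ and
$e=|p|+|q|+{\rm e}^{-LR}$. The operator $H-\omega_0+v^2$ maps both $v$ and $w$
to sequences of $\ell^1$ norm $O(e)$. Summing from infinity, the Wronskian
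$v(l)w(l+1)-v(l+1)w(l)$ is $O(e)$ at every site. Therefore
$z=w-\frac{w(R)}{v(R)}v$ satisfies $z(R)=0$ and $z(R+1)=O(e)$. It solves the
same three term recursion up to $O(e)$. Iterating back to the origin gives
$|z(0)|+|z(1)|\le C_1^Re$ for large $R$, with $C_1$ independent of $L$.

On the other hand $z\to\alpha_0\phi_0$ at the sites $0$ and $1$, and $\phi_0$
does not vanish at both. For large $L$ it follows that $|J(0)|\ge C_2^{-R}$,
with $C_2$ independent of $L$. The coefficients of $1/J$ through order $n$ are
then $O(C_2^{(n+1)R})$. Choosing $L$ larger still, we find that the
coefficients of the bracket in (\ref{JQ}) tend to zero.

{\sl Step 4: separation.} In the bracket we may replace $u$ by $u^0$, at the
cost of exponentially small errors. Abbreviate
$\tilde b=b(\omega_0(s)-\lambda_0)$. For fixed $\theta$ consider
\[
Q(U+i\sigma_1\phi_0+\tilde b+\sigma_2\delta_R)-Q(U+i\sigma_1\phi_0)
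-Q(\tilde b+\sigma_2\delta_R)
\]
as a function of small $(s,\sigma_1,\sigma_2)$. By (\ref{add}) it tends to zero
pointwise. Its derivatives of each order are uniformly bounded, so they tend to
zero as well. Differentiate once in $\sigma_1$ or in $\sigma_2$, and average
over $\theta$. This shows that $X_0(u^0)$ may be replaced by $X_0(U)$ in the
first term of the bracket, and by $X(\tilde b)$ in the second. Division by $s$
proves the claim for (\ref{zeroth}).

{\sl Step 5.} It remains to treat (\ref{parallel}). By gauge invariance,
(\ref{cons}) still holds with $H$ replaced by $H-\lambda_0-\tau$. Differentiate
it at $\psi=b(\tau)$ in a direction $iz$, where $z$ is real and decays
exponentially away from $R$. As $(H-H')b(\tau)$ and $(H-H')z$ are exponentially
small, we get
\[
\la\rre X(b(\tau)),L_-(\tau)z\ra\to0\;,\qquad
L_-(\tau)=H'-\lambda_0-\tau+b(\tau)^2\;.
\]
By Lemma \ref{lem3} we can solve $L_-(\tau)z(\tau)=h-c(\tau)\delta_R$ order by
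order. Since $L_-(\tau)b(\tau)=0$, pairing with $b(\tau)$ gives
$c(\tau)=\la h,b(\tau)\ra/\la\delta_R,b(\tau)\ra$. This is the claim. \qed
\end{proof}

\section{Proof of the nonintegrability theorem}
\label{sec6}

Write $Q_d$ for the Taylor term of degree $d$ of a conserved quantity. Let
$\overline{Q}_d(I)$ be the average of
$Q_d(\sum_j\sqrt{I_j}\,{\rm e}^{i\vartheta_j}\phi_j)$ over all phases, for a
finite set of modes. This is a polynomial in the actions $I_j$.

By (\ref{cons}), the lowest nonzero term $Q_d$ is invariant under the linear
flow. By rational independence it equals $\overline{Q}_d$ on every finite span
of modes, and these spans are dense. In particular it is gauge invariant. Apply
this to the difference between $Q$ and its gauge average. The lowest term of
that difference would be gauge invariant with zero average, so all its Taylor
terms vanish. We may thus assume that $Q$ is gauge invariant.

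Then only even degrees occur, and $Q_2=\la\psi,S\psi\ra$ with a bounded
Hermitian $S$ which commutes with $H$. Hence $S\phi_j=q_j\phi_j$. If $d\ge4$
and all terms of degree strictly between $2$ and $d$ vanish, then (\ref{lind})
and (\ref{chem}) give
\begin{equation}
\mu_Q(s)=q_0+s^{d-2}\,\frac{\partial\overline{Q}_d}{\partial I_0}+O(s^{d-1})\;.
\label{muexp}
\end{equation}
Any mode can play the role of mode $0$, and $n$ can be taken as large as we
like.

{\sl The quartic term.} Compare the orders $s^0$ and $s^2$ in (\ref{zeroth}):
\begin{equation}
F_R(0)\to q_0\;,\qquad
F_R'(0)\,B_0(I)\to\frac{\partial\overline{Q}_4}{\partial I_0}\;.
\label{F01}
\end{equation}
So $\partial\overline{Q}_4/\partial I_i=k_iB_i$ with constants $k_i$. Setting
the other actions to zero shows that $k_i$ depends only on the mode $i$.
Equality of the mixed second derivatives gives $k_iA_{ij}=k_jA_{ij}$. By
(\ref{overlap}) all $k_i$ equal one number $c_2$.

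The energy satisfies $\partial\overline{\cH}_4/\partial I_i=B_i$. We replace
$Q$ by $Q-c_2\cH$. From now on $\overline{Q}_4=0$, and by (\ref{F01})
$F_R'(0)\to0$ along every sequence of resonant sites.

{\sl The quadratic term.} Let $\lambda_i,\lambda_j\in\Sigma'$ be close, and put
$\eta=C_0|\lambda_i-\lambda_j|$. Lemma \ref{lem2}(b) provides sites $R$ which
are resonant for both. Let $b$ and $b'$ be the two breathers. By Lemma
\ref{lem3},
\[
b=tf+O(\eta^{3/2})\;,\qquad b'=t'f+O(\eta^{3/2})\;,\qquad
t,t'\asymp\sqrt\eta\;.
\]
In this part the constants in $O(\cdot)$ depend only on $Q$ and $\Sigma'$, and
$o(1)$ refers to $R\to\infty$ at fixed $i,j$.

On real vectors put $Y(\psi)=\rre X(\psi)-q_i\psi$. This is a gradient field,
with
\[
Y(\psi)=Y_1\psi+Y_3(\psi)+O(\|\psi\|^5)
\]
and the corresponding expansion for $DY$. Here $Y_1$ is symmetric, and the
cubic gradient $Y_3$ does not depend on $i$. Apply Proposition \ref{prop} with
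$m=0$ to each of the two modes. By (\ref{parallel}) and (\ref{F01}),
\[
\la h,Y(b)\ra=o(1)\;,\quad\la h,DY(b)\dot b\ra=o(1)\;,\quad
\la h,Y(b')\ra=(q_j-q_i)\la h,b'\ra+o(1)
\]
for $h=b,b',\dot b$. In the following two antisymmetric combinations $Y_1$
cancels. First, by (\ref{bdot}),
\[
o(1)=\la b,DY(b)\dot b\ra-\la\dot b,Y(b)\ra
=2\la\dot b,Y_3(b)\ra+O(\eta^2)
=2\kappa t^2\la f,Y_3(f)\ra+O(\eta^2)\;.
\]
So $\la f,Y_3(f)\ra=O(\eta)+o(1)$. Second,
\begin{eqnarray*}
(q_j-q_i)\la b,b'\ra+o(1)&=&\la b,Y(b')\ra-\la b',Y(b)\ra\\
&=&tt'(t'^2-t^2)\la f,Y_3(f)\ra+O(\eta^3)\;=\;O(\eta^3)+o(1)\;.
\end{eqnarray*}
Since $\la b,b'\ra\asymp\eta$, the limit $R\to\infty$ yields
\[
|q_i-q_j|\le C|\lambda_i-\lambda_j|^2\;.
\]
The eigenvalues are dense. We can therefore join any two of them in $\Sigma'$
by $N$ steps of size $O(1/N)$, and get $|q_i-q_j|\le C/N$. Hence all $q_j$
equal one number $c_1$. We replace $Q$ by $Q-c_1\cA$, so that $Q_2=0$.

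{\sl The higher terms.} Suppose that there is a lowest nonzero term $Q_d$. It
equals $\overline{Q}_d$ on finite spans, so $d\ge6$. Put $N=d/2-1\ge2$. Pass to
a subsequence along which the coefficients of $F_R$ converge. Since $B_0>0$,
comparison of (\ref{zeroth}) with (\ref{muexp}) shows that the limit series has
no terms of order below $\tau^N$, and that
\[
\frac{\partial\overline{Q}_d}{\partial I_i}=k_iB_i^{\,N}\;.
\]
Again $k_i$ depends only on the mode $i$. The mixed derivatives now give
$k_iB_i^{N-1}=k_jB_j^{N-1}$.

Some $k_i$ is nonzero. For every $j\ne i$, the forms $B_i$ and $B_j$ are then
proportional on the $(I_i,I_j)$ plane. This means $A_{ii}A_{jj}=4A_{ij}^2$.
The sum rule in (\ref{overlap}) implies $\sum_j\sqrt{A_{jj}}<\infty$. But
$\phi_j(l)^2\le\sqrt{A_{jj}}$, so dominated convergence gives
\[
1=\sum_j\phi_j(l)^2\to0\qquad(l\to\infty)\;,
\]
a contradiction. All Taylor terms of the original $Q-c_1\cA-c_2\cH$ therefore
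vanish. If $Q$ is analytic, this difference is zero near the origin, and hence
on the whole ball. Theorem \ref{thm1} is proved.

\section{A discussion with a view to many body localization}
\label{sec7}

The classical counterpart of a local integral of motion would be a conserved
quantity of the form $|\la\phi_j,\psi\ra|^2+O(\|\psi\|^3)$ which is concentrated
near mode $j$. Its quadratic part is not of the form
$\la\psi,(c_1+c_2H)\psi\ra$. Theorem \ref{thm1} therefore excludes it among
smooth extensive functions, however small the norm and however slowly the tails
decay. In particular no perturbation series for a dressed action can converge
to an extensive quantity on any ball. In this precise sense the classical chain
has no MBL phase. This supports the expectation \cite{Flach} that the critical
energy density vanishes in the classical limit, but it is not a statement about
the quantum model.

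There is no conflict with the long stability times of \cite{long} or with the
tori of \cite{BW}. The resonant breather may be extremely far away, and the
current which it draws is exponentially small in that distance. An approximate
conservation law does not notice this current. An exact one has to balance it.

For the nonGibbsean regime, Theorem \ref{thm2} shows that adding analytic short
range terms to a negative temperature weight can never produce a stationary
Gibbs state. This applies in particular to the densities reached by a spreading
wave packet of positive energy, which eventually cross the line $y=x^2$
\cite{Flach}.

We have not proved ergodicity. Invariants which are merely measurable are not
excluded, nor are smooth ones whose Taylor series vanishes at the vacuum. If
the weak chaos regime is nonergodic, as suggested in \cite{Flach}, this cannot
be due to an analytic extensive conservation law. Higher dimensions are also
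open, because our lower bound on the tunneling current rests on the Wronskian
of a chain.

\end{document}
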